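\documentclass[10pt,letterpaper,onecolumn,conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[noend]{algpseudocode}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}
\newcommand{\proc}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Pre}{\mathsf{Pre}}
\newcommand{\Post}{\mathsf{Post}}
\newcommand{\Pick}{\mathsf{Pick}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Bwd}{\mathsf{Bwd}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\AS}{\mathsf{Almost}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Near-Linear Symbolic Time in Logarithmic Space\\ for Probabilistic Verification}
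\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a near-optimal symbolic algorithm for the maximal end-component (MEC) decomposition of Markov decision processes (MDPs). A symbolic algorithm sees its input only through set operations and one-step neighborhoods of sets. Its time is the number of such operations, and its space is the number of sets it stores. For an MDP with $n$ vertices, the best previous result is the trade-off of Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil (LICS 2021), with $\tO(n^{2-\epsilon})$ operations and $\tO(n^{\epsilon})$ sets for $0<\epsilon\le 1/2$. They asked whether $\tO(n^{1.5})$ operations can be improved.

Our algorithm is deterministic, performs $O(n\log n)$ symbolic operations, and stores $O(\log n)$ sets of vertices. If sets of edges may be stored, as in the earlier algorithm, $O(1)$ sets suffice. For an MDP with $\mu$ MECs the number of operations is $O(n\log(\mu+1))$. As $\Omega(n)$ operations are necessary, the bound is tight up to one logarithmic factor, and there is no polynomial trade-off between time and space.

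We also compute almost-sure winning sets for reachability, parity and Streett objectives with $O(n\log n)$ one-step operations and $O(\log n)$ sets. The previous bounds were $\tO(n^{1.5})$ for the first two and $O(n\sqrt{m\log n})$ for the third, where $m$ is the number of edges.
\end{abstract}

\section{Introduction}

Whether a probabilistic system can meet a specification with probability one is typically a question about its transition graph, and this graph is often too large to be listed. This paper determines, up to a logarithmic factor, how many operations on implicitly represented sets are needed to solve the basic graph problem behind such questions. We first recall the problem and the model, and then compare our results with earlier work.

\para{MEC decomposition.}
A Markov decision process (MDP) is a directed graph in which each vertex is controlled either by a player or by chance. An \emph{end-component} (EC) is a strongly connected set of vertices that contains an edge and that no chance move can leave. The inclusion-maximal ECs, called \emph{MECs}, are pairwise disjoint, and the MEC decomposition problem is to list them. Without chance vertices the MECs are the nontrivial strongly connected components (SCCs). Without player vertices they are the recurrent classes of a Markov chain.

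\para{Applications.}
Under every strategy, the vertices that a run visits infinitely often form an EC with probability one~\cite{CY95,dA97}. Algorithms for long-run properties of MDPs, in particular for $\omega$-regular specifications, therefore begin by computing MECs; see~\cite{BK08}.

\para{Symbolic model and algorithms.}
Model checkers represent sets of states by data structures such as binary decision diagrams (BDDs)~\cite{Bry86}. The symbolic model abstracts from the data structure. It charges one unit of time for a Boolean operation on sets and for a \emph{one-step operation}, which returns all predecessors or all successors of a set. It charges one unit of space for each stored set. Space matters here, because with $n$ sets one can simply store all adjacency lists, which defeats the purpose of the representation~\cite{CDHL18}.

\para{Previous results and main open question.}
Let $n$ and $m$ be the numbers of vertices and edges. The notation $\tO$ suppresses polylogarithmic factors.
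\begin{itemize}
\item \emph{Explicit algorithms.} The classical $O(nm)$ time bound~\cite{CY95,dA97} was lowered to $O(\min(m^{1.5},n^2))$ by Chatterjee and Henzinger~\cite{CH11,CH14}, and to expected time $\tO(m)$ in~\cite{CDHS19}.
\item \emph{Symbolic algorithms.} SCCs, and in particular bottom SCCs, can be computed with $O(n)$ operations~\cite{GPP03,LSS23,JJPP24}, and $\Omega(n)$ operations are needed for the SCC decomposition~\cite{CDHL18}. Repeated SCC decomposition finds the MECs with $O(n^2)$ operations and $O(\log n)$ sets. Lock-step search gives $O(n\sqrt m)$ operations and $O(\sqrt m)$ sets~\cite{CHLOT18}. Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS21} obtained $O(n^{2-\epsilon}\log n)$ operations and $O(n^{\epsilon}\log n)$ sets for every $0<\epsilon\le 1/2$. The later algorithm of Bansal and Singh~\cite{BS25} performs well on benchmarks and has the classical worst-case bounds.
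\end{itemize}
To our knowledge the bound of~\cite{CDHS21} is the best one known. Its authors leave open whether fewer than $\tO(n^{1.5})$ operations suffice. With polylogarithmic space, no bound of the form $O(n^{2-\delta})$ with $\delta>0$ was known.

\para{Our contributions.}
All our algorithms are deterministic. Table~\ref{tab:results} summarizes the bounds.
\begin{enumerate}
\item We compute the MEC decomposition with $O(n\log(\mu+1))$ symbolic operations, where $\mu\le n$ is the number of MECs (Theorem~\ref{thm:mec}). The algorithm stores $O(\log n)$ sets of vertices and never changes the edge relation. In the model of~\cite{CDHS21}, which also allows computing with sets of edges, it needs $O(1)$ sets. It thus improves both resources at every point of the earlier trade-off, and the time-space product drops from $\tO(n^2)$ to $O(n\log n)$.
\item We compute the almost-sure winning sets for reachability, parity and Streett objectives with $O(n\log n)$ one-step operations and $O(\log n)$ sets (Theorems~\ref{thm:reach} and~\ref{thm:streett}). The number of one-step operations does not depend on the number of priorities or Streett pairs.
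\end{enumerate}

\begin{table}[t]
\centering
\caption{Bounds for MDPs. For parity we assume $d=O(n)$ priorities. The Streett row counts one-step operations, as in~\cite{CHLOT18}; for $t$ pairs we use $O(nt)$ further set operations.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Problem & Operations, previous & Operations, this paper & Sets, this paper\\
\midrule
MEC decomposition & $\tO(n^{1.5})$ with $\tO(\sqrt n)$ sets~\cite{CDHS21} & $O(n\log n)$ & $O(\log n)$; $O(1)$ with edge sets\\
Almost-sure reachability & $\tO(n^{1.5})$ with $\tO(\sqrt n)$ sets~\cite{CDHS21} & $O(n\log n)$ & $O(\log n)$; $O(1)$ with edge sets\\
Almost-sure parity & $\tO(n^{1.5})$ with $\tO(\sqrt n)$ sets~\cite{CDHS21} & $O(n\log n)$ & $O(\log n)$\\
Almost-sure Streett & $O(n\sqrt{m\log n})$~\cite{CHLOT18} & $O(n\log n)$ & $O(\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\para{Technical contribution.}
We use a known outer loop~\cite{CH11,CH14,CHLOT18}: a bottom SCC is a MEC, so it can be reported and deleted together with its random attractor. The difficulty is to find a bottom SCC at a cost that the deleted vertices can pay for. Lock-step search runs one search per possible start vertex, so its cost grows with the number of start vertices. We show that, after linear preprocessing, a bottom SCC of any induced subgraph can be found with
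\[
O\Big((D+1)\log\frac{4n}{D+1}\Big)
\]
operations, where $D$ is the smallest diameter of a bottom SCC of that subgraph. There are three ingredients.

(1)~We keep all start vertices in one set and thin it out, one bit of a vertex label at a time, until the remaining vertices are far apart. This is a directed version of the ruling-set construction of Awerbuch, Goldberg, Luby and Plotkin~\cite{AGLP89}; bitwise elimination is also used for leader election in beeping networks~\cite{FSW14}. What makes it useful here is that it never eliminates the last start vertex of a bottom SCC.

(2)~For start vertices that are far apart, four bounded searches test all of them at once. The searches cannot tell from which start vertex a vertex was reached, but the triangle inequality shows that a short path leaving one start vertex can return only to the same one.

(3)~If the test with radius $k$ fails, it produces a set of $O(n/k)$ vertices that meets every bottom SCC. Part of this set is a small layer of a breadth-first search, as in the separators of~\cite{CHILP16,CDHS21}. Relabeling this set shortens the labels from $\log n$ to $O(\log(4n/k))$ bits.

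The first two ingredients already give $O(n\log n)$ operations for MECs. The third gives the dependence on $\mu$ and saves a second logarithmic factor for parity and Streett objectives.

\para{Implications.}
Up to a logarithmic factor, the MEC decomposition of an MDP is no harder in the symbolic model than the SCC decomposition of a graph. Our bounds also cover B\"uchi objectives in MDPs, which were studied in~\cite{CHJS13}, and Streett objectives in graphs, for which the bound of~\cite{CHLOT18} is again $O(n\sqrt{m\log n})$.

\section{Preliminaries}

\para{Markov Decision Processes (MDPs).}
An MDP $P=((V,E),\langle V_1,V_R\rangle,\delta)$ has a finite directed graph $G=(V,E)$ whose vertices are split into \emph{player-1 vertices} $V_1$ and \emph{random vertices} $V_R$. For $v\in V_R$, the distribution $\delta(v)$ is supported exactly on the successors of $v$. We assume that $n=|V|\ge2$ and that each vertex has a successor. Self-loops are allowed. Logarithms are to base two.

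\para{Graphs.}
For $S\subseteq V$, let $G[S]$ be the induced subgraph and let $d_S(u,v)$ be the length of a shortest path from $u$ to $v$ in $G[S]$, or $\infty$ if there is none. The distance to or from a set is the minimum over its elements, with $\min\emptyset=\infty$. A nonempty set $X$ is \emph{strongly connected} if $G[X]$ is, and then $\diam(X)=\max_{u,v\in X}d_X(u,v)\le|X|-1$.

A set $X\subseteq S$ is \emph{closed in $S$} if no edge leads from $X$ to $S\setminus X$. A \emph{bottom SCC of $S$} is a strongly connected set that is closed in $S$. A \emph{top SCC of $S$} is a bottom SCC of $S$ in the reversed graph. Every nonempty set that is closed in $S$ contains a bottom SCC of $S$. We call $H\subseteq S$ a \emph{hitting set for $S$} if it meets every bottom SCC of $S$.

\para{Maximal End-Component (MEC) Decomposition.}
An \emph{EC} is a strongly connected set $X$ such that $G[X]$ has an edge and all successors of vertices in $X\cap V_R$ lie in $X$. The union of two intersecting ECs is an EC, so every EC lies in exactly one \emph{MEC}, that is, an inclusion-maximal EC. The \emph{MEC decomposition} consists of the MECs and the set of remaining vertices. (Our ECs are the nontrivial ECs of~\cite{CDHS21}. The trivial MECs of that paper are the remaining player-1 vertices.)

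\subsection{Symbolic Model of Computation}

In the \emph{vertex-set model}, an algorithm receives $V$, $V_1$, $V_R$ and the sets that describe the objective, if any. It may use the following \emph{symbolic operations} on sets of vertices~\cite{CHLOT18}:
\begin{enumerate}
\item union, intersection, difference, and tests for inclusion and equality;
\item the \emph{one-step operations} $\Pre(X)=\{u:\exists v\in X,\ (u,v)\in E\}$ and $\Post(X)=\{v:\exists u\in X,\ (u,v)\in E\}$;
\item the cardinality $|X|$, and $\Pick(X)$, which returns an arbitrary element of a nonempty set $X$.
\end{enumerate}
The model of~\cite{CDHS21}, which we call the \emph{edge-set model}, additionally allows set operations on subsets of $V\times V$, products $X\times Y$, and one-step operations $\Pre_R,\Post_R$ for a computed relation $R\subseteq V\times V$. We work in the weaker vertex-set model unless we say otherwise.

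The \emph{symbolic space} of an algorithm is the largest number of working sets it holds at one time. As in~\cite{CDHS21}, MECs are reported one by one and are not stored. Apart from sets, our algorithms store only $O(\log n)$ integers.

\section{Algorithmic Tools}

We use three tools: the removal of random attractors, a way to label vertices, and a way to thin out a hitting set.

\subsection{Random Attractors}

Call $S\subseteq V$ \emph{stable} if every vertex of $S$ has a successor in $S$ and no random vertex of $S$ has a successor outside $S$. The procedure $\proc{Trim}(S)$ repeats
\[
S\gets\big(S\cap\Pre(S)\big)\setminus\big(V_R\cap\Pre(V\setminus S)\big)
\]
until $S$ no longer changes, and returns $S$. This is the usual removal of the random attractor of $V\setminus S$; see~\cite{CH11,CHLOT18}.

\begin{lemma}\label{lem:trim}
The set $S'=\proc{Trim}(S)$ is a stable subset of $S$ and contains every EC that is contained in $S$. It is computed with $O(1+|S\setminus S'|)$ operations and $O(1)$ sets.
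\end{lemma}
\begin{proof}
The fixed points of the assignment are exactly the stable sets. An EC is stable, so the assignment deletes no vertex of an EC that is contained in the current set. Each iteration except the last deletes a vertex.
\end{proof}

\subsection{Separating Families}

A sequence $\cF$ of subsets of $V$ \emph{separates} a set $H$ if, for any two distinct vertices of $H$, some member of $\cF$ contains exactly one of them. It then separates every subset of $H$ as well. We write $|\cF|$ for the length of the sequence.

We keep such sequences in \emph{arrays} of $\lceil\log n\rceil$ sets. Our algorithms use at most three arrays, each initialized once with empty sets. The procedure \proc{Label} in Figure~\ref{alg:tools} writes a Gray code for the vertices of $H$ into an array. Here $\triangle$ is symmetric difference, and $\nu(i)$ is the largest $j$ such that $2^j$ divides $i$. The procedure returns a reference to a prefix of the array, not a copy.

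\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{Label}{$H,\ (B_0,B_1,\dots)$}
  \State $h\gets\lceil\log|H|\rceil$; $R\gets H$
  \For{$j=0,\dots,h-1$}
    \State $B_j\gets B_j\setminus H$\label{l:clear}
  \EndFor
  \For{$i=1,\dots,|H|-1$}
    \State $R\gets R\setminus\{\Pick(R)\}$
    \State $B_{\nu(i)}\gets B_{\nu(i)}\mathbin{\triangle}R$\label{l:toggle}
  \EndFor
  \State \Return $(B_0,\dots,B_{h-1})$
\EndProcedure
\Statex
\Procedure{Thin}{$S,H,\cF,\rho$}
  \State $C\gets H$
  \For{each member $B$ of $\cF$}
    \State $C\gets(C\cap B)\cup\big(C\setminus\Bwd_S^{\rho}(C\cap B)\big)$\label{l:thin1}
    \State $C\gets(C\setminus B)\cup\big(C\setminus\Bwd_S^{\rho}(C\setminus B)\big)$\label{l:thin2}
  \EndFor
  \State \Return $C$
\EndProcedure
\end{algorithmic}
\caption{Labeling a set, and thinning out a hitting set.}\label{alg:tools}
\end{figure}

\begin{lemma}\label{lem:label}
For $H\neq\emptyset$, \proc{Label} returns $\lceil\log|H|\rceil$ sets that separate $H$. It uses $O(|H|)$ operations and $O(1)$ sets besides the array, and it changes the sets of the array only inside $H$.
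\end{lemma}
\begin{proof}
We have $\nu(i)<h$ for $1\le i<|H|$, so only $B_0,\dots,B_{h-1}$ are accessed. The resource bounds and the last assertion follow from $h\le|H|$ and $R\subseteq H$.

Let $v_0,v_1,\dots$ be the vertices of $H$ in the order in which they are picked, and let $v_{|H|-1}$ be the one left over. In iteration $i$, Line~\ref{l:toggle} flips the membership in $B_{\nu(i)}$ of exactly the vertices $v_a$ with $a\ge i$. So for $a<b$, the set $B_j$ contains exactly one of $v_a,v_b$ if and only if an odd number of integers $i\in(a,b]$ have $\nu(i)=j$. Let $j$ be the maximum of $\nu$ on $(a,b]$. It is attained only once, because between two odd multiples of $2^j$ there is a multiple of $2^{j+1}$.
\end{proof}

\subsection{Thinning a Hitting Set}

For $X\subseteq S$ and $k\ge0$, define
\[
\Fwd_S^k(X)=\{v\in S: d_S(X,v)\le k\},\qquad \Bwd_S^k(X)=\{v\in S: d_S(v,X)\le k\}.
\]
The first set is obtained by $k$ repetitions of $X\gets X\cup(\Post(X)\cap S)$, and the second in the same way with $\Pre$. Each takes $O(k+1)$ operations and $O(1)$ sets.

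The procedure \proc{Thin} in Figure~\ref{alg:tools} adapts the ruling-set construction of~\cite{AGLP89}. For each $B$, it first discards the candidates outside $B$ that have a short path to a candidate in $B$. Since distances are not symmetric, it then does the same with the two sides exchanged.

\begin{lemma}\label{lem:thin}
Let $H$ be a hitting set for $S$, let $\cF$ separate $H$, and let $\rho\ge1$. Then $C=\proc{Thin}(S,H,\cF,\rho)$ satisfies:
\begin{enumerate}
\item[(a)] $C$ is a hitting set for $S$;
\item[(b)] $d_S(u,v)>\rho$ for all distinct $u,v\in C$.
\end{enumerate}
The procedure uses $O(1+\rho|\cF|)$ operations and $O(1)$ sets besides $\cF$.
\end{lemma}
\begin{proof}
Both assignments have the form $C\gets K\cup(C\setminus\Bwd_S^\rho(K))$ with $K\subseteq C$. In particular, $C$ only shrinks.

(a) Suppose that such an assignment deletes a vertex $u$ of a bottom SCC $X$. Then $u$ has a path in $G[S]$ to some $v\in K$. As $X$ is closed in $S$, we have $v\in X$, and the assignment keeps $v$. So $C$ still meets $X$ afterwards.

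(b) Let $u\ne v$ be in the returned set, so that both belong to $C$ throughout, and suppose that $d_S(u,v)\le\rho$. Some member $B$ of $\cF$ contains exactly one of them. If it contains $v$, then Line~\ref{l:thin1} deletes $u$. If it contains $u$, then Line~\ref{l:thin2} deletes $u$. Both cases are contradictions.

Each member of $\cF$ causes two searches of depth $\rho$, which gives the resource bounds.
\end{proof}

\section{Symbolic MEC Decomposition}

We first give a test for bottom SCCs of diameter at most $k$. We then describe the MEC algorithm and analyze its correctness, its number of operations, and its space.

\subsection{Detecting Bottom SCCs of Small Diameter}

The test is the procedure \proc{Probe} in Figure~\ref{alg:probe}. It thins out the hitting set to a set $C$ of candidates and applies two filters. The first keeps a candidate $r$ if every vertex within $k+1$ steps of $r$ can reach \emph{some} candidate in at most $k$ steps. The second keeps $r$ if every such vertex can be reached from \emph{some} remaining candidate in at most $k$ steps. Because the candidates are far apart, the candidate in question must be $r$ itself in both cases.

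\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{Probe}{$S,H,\cF,k$}
  \State $C\gets\proc{Thin}(S,H,\cF,2k+1)$
  \State $C_1\gets C\setminus\Bwd_S^{k+1}\big(S\setminus\Bwd_S^k(C)\big)$\label{l:filter1}
  \State $C_2\gets C_1\setminus\Bwd_S^{k+1}\big(S\setminus\Fwd_S^k(C_1)\big)$\label{l:filter2}
  \If{$C_2\ne\emptyset$}
    \State \Return $\big(\mathit{success},\ \Fwd_S^k(\{\Pick(C_2)\})\big)$
  \EndIf
  \State $L\gets$ a smallest one of the layers $L_i=\{v\in S:d_S(v,C)=i\}$, $0\le i\le k$\label{l:layer}
  \State \Return $(\mathit{failure},\ C_1\cup L)$
\EndProcedure
\end{algorithmic}
\caption{Finding either a bottom SCC or a small hitting set.}\label{alg:probe}
\end{figure}

\begin{lemma}\label{lem:probe}
Let $S\neq\emptyset$, let $H$ be a hitting set for $S$, let $\cF$ separate $H$, and let $k\ge1$. Then $\proc{Probe}(S,H,\cF,k)$ has the following properties.
\begin{enumerate}
\item[(a)] If it succeeds, it returns a bottom SCC of $S$.
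\item[(b)] If $S$ has a bottom SCC of diameter at most $k$, it succeeds.
\item[(c)] If it fails, it returns a hitting set for $S$ with at most $2|S|/k$ vertices.
\item[(d)] It uses $O(k(|\cF|+1))$ operations and $O(1)$ sets besides $\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $r\in C$, let $Q(r)=\Fwd_S^{k+1}(\{r\})$. Lines~\ref{l:filter1} and~\ref{l:filter2} compute
\begin{equation}\label{eq:filters}
C_1=\{r\in C: Q(r)\subseteq\Bwd_S^k(C)\},\qquad C_2=\{r\in C_1:Q(r)\subseteq\Fwd_S^k(C_1)\}.
\end{equation}
Let $r\in C_1$ and $v\in Q(r)$. There is a $c\in C$ with $d_S(v,c)\le k$. Then $d_S(r,c)\le 2k+1$, so $c=r$ by Lemma~\ref{lem:thin}(b). Hence
\begin{equation}\label{eq:return}
d_S(v,r)\le k\qquad\text{for all $r\in C_1$ and $v\in Q(r)$.}
\end{equation}

(a) Let $r\in C_2$ and $X=\Fwd_S^k(\{r\})$. For each $v\in Q(r)$ there is a $c\in C_1$ with $d_S(c,v)\le k$. By~\eqref{eq:return} we have $d_S(c,r)\le2k$, so again $c=r$. Thus $Q(r)=X$. Every successor in $S$ of a vertex of $X$ lies in $Q(r)$, so $X$ is closed in $S$. Each vertex of $X$ is reachable from $r$ and, by~\eqref{eq:return}, can reach $r$. These paths stay in $X$ because $X$ is closed. So $X$ is a bottom SCC of $S$.

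(b) Let $X$ be a bottom SCC with $\diam(X)\le k$. By Lemma~\ref{lem:thin}(a) there is an $r\in C\cap X$. We have $Q(r)\subseteq X$ because $X$ is closed. From $X\subseteq\Bwd_S^k(\{r\})$ and~\eqref{eq:filters} we get $r\in C_1$. From $X\subseteq\Fwd_S^k(\{r\})$ we then get $r\in C_2$.

(c) Assume that $C_2=\emptyset$. Let $X$ be any bottom SCC, and take $r\in C\cap X$. If $X\subseteq\Bwd_S^k(C)$, then $r\in C_1$, since $Q(r)\subseteq X$. Otherwise some $v\in X$ has $d_S(v,C)>k$. This distance is finite because $v$ can reach $r$. A shortest path from $v$ to $C$ stays in $X$ and visits each of $L_k,\dots,L_0$, so $X$ meets $L$. Hence $C_1\cup L$ is a hitting set.

The $k+1$ layers are disjoint, so $|L|\le|S|/(k+1)$. To bound $|C_1|$, let $r\in C_1$. Since $r\notin C_2$, some $v\in Q(r)$ has $d_S(C_1,v)>k$, and therefore $d_S(r,v)=k+1$. A shortest path from $r$ to $v$ shows that $|Q(r)|\ge k+2$. Moreover, if $r,r'\in C_1$ and $w\in Q(r)\cap Q(r')$, then~\eqref{eq:return} gives $d_S(r,r')\le d_S(r,w)+d_S(w,r')\le 2k+1$, so $r=r'$. The sets $Q(r)$ with $r\in C_1$ are thus disjoint, and $|C_1|\le|S|/(k+2)$.

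(d) After \proc{Thin}, the procedure runs five searches of depth at most $k+1$. For Line~\ref{l:layer} it generates the layers one at a time and keeps only the smallest one so far.
\end{proof}

\subsection{Algorithm Description}

The algorithm is shown in Figure~\ref{alg:mec}. It uses two arrays: $\cB$ holds labels for $V$, and $\cA$ is scratch space.

The procedure $\proc{BottomSCC}(S,\cF_0,s)$ calls \proc{Probe} with $k=1,2,4,\dots$ until it succeeds. We say that its arguments are \emph{valid} if $1\le|S|\le s$, the sequence $\cF_0$ separates $S$, and $|\cF_0|\le\lceil\log s\rceil$. For small $k$ it uses $S$ itself as the hitting set. Once $k^2\ge s$, the hitting set returned by a failed probe has $O(k)$ vertices, so we can afford to give it new and shorter labels.

The procedure \proc{MEC} repeatedly finds a bottom SCC of the remaining vertices, reports it, deletes it, and trims what is left.

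\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{BottomSCC}{$S,\cF_0,s$}
  \State $H\gets S$; let $\cF$ refer to $\cF_0$
  \For{$k=1,2,4,\dots$}
    \State $(\mathit{result},X)\gets\proc{Probe}(S,H,\cF,k)$
    \If{$\mathit{result}=\mathit{success}$}
      \State \Return $X$
    \EndIf
    \If{$k^2\ge s$}
      \State $H\gets X$; $\cF\gets\proc{Label}(H,\cA)$\label{l:relabel}
    \EndIf
  \EndFor
\EndProcedure
\Statex
\Procedure{MEC}{$P$}
  \State $S\gets V$; $U\gets V$; $\cF_0\gets\proc{Label}(V,\cB)$
  \While{$S\ne\emptyset$}
    \State $X\gets\proc{BottomSCC}(S,\cF_0,n)$
    \State \textbf{report} $X$; $U\gets U\setminus X$
    \State $S\gets\proc{Trim}(S\setminus X)$
  \EndWhile
  \State \Return $U$\Comment{the vertices in no MEC}
\EndProcedure
\end{algorithmic}
\caption{Finding one bottom SCC, and computing all MECs.}\label{alg:mec}
\end{figure}

\subsection{Correctness}

\begin{lemma}\label{lem:bottomcorrect}
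With valid arguments, \proc{BottomSCC} returns a bottom SCC of $S$. It stops at the latest in the first round with $k\ge D$, where $D$ is the smallest diameter of a bottom SCC of $S$.
\end{lemma}
\begin{proof}
At the start of every round, $H$ is a hitting set for $S$ and $\cF$ separates $H$. This holds initially. Line~\ref{l:relabel} preserves it by Lemma~\ref{lem:probe}(c) and Lemma~\ref{lem:label}; note that a hitting set for a nonempty set is nonempty. The two claims now follow from Lemma~\ref{lem:probe}(a) and~(b).
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
$\proc{MEC}(P)$ reports every MEC of $P$ exactly once and reports nothing else.
\end{proposition}
\begin{proof}
We show that the following holds whenever the loop condition is tested:
\begin{enumerate}
\item[(i)] $S$ is stable;
\item[(ii)] the sets reported so far are distinct MECs and are disjoint from $S$;
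\item[(iii)] every other MEC is contained in $S$.
\end{enumerate}
This is true for $S=V$. Consider an iteration. The arguments of \proc{BottomSCC} are valid by Lemma~\ref{lem:label}, so $X$ is a bottom SCC of $S$. Since $S$ is stable and $X$ is closed in $S$, the set $X$ is stable. It is also strongly connected, so it is an EC. Let $M$ be the MEC containing $X$. As $M$ meets $S$, it has not been reported, and so $M\subseteq S$. Every vertex of $M$ is reachable from $X$ in $G[S]$, and $X$ is closed in $S$, so $M=X$.

All other unreported MECs are disjoint from $X$ and hence lie in $S\setminus X$. By Lemma~\ref{lem:trim}, properties (i)--(iii) hold again after the iteration. Each iteration shrinks $S$, and when $S=\emptyset$, property~(iii) says that all MECs have been reported.
\end{proof}

\subsection{Symbolic Operations Analysis}

For $0<x\le s$ let
\[
f_s(x)=x\log\frac{4s}{x}.
\]
The derivative $\log(4s/x)-\log e$ is positive and decreasing on $(0,s]$. So $f_s$ is increasing and concave, and $f_s(s)=2s$.

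\begin{lemma}\label{lem:bottomtime}
With valid arguments, $\proc{BottomSCC}(S,\cF_0,s)$ uses $O(f_s(D+1))$ operations, where $D$ is the smallest diameter of a bottom SCC of $S$. In particular, it uses $O(f_s(|Y|))$ operations for every set $Y\subseteq S$ that contains a bottom SCC of $S$.
\end{lemma}
\begin{proof}
Put $x=D+1\le s$, and let $K$ be the power of two with $x\le K<2x$. By Lemma~\ref{lem:bottomcorrect}, every round has $k\le K<2s$, and so $\log(4s/k)>1$.

We claim that in round $k$, \proc{Probe} is called with
\begin{equation}\label{eq:length}
|\cF|\le2\log(4s/k).
\end{equation}
Suppose first that Line~\ref{l:relabel} has not been executed yet. Then $k=1$ or $(k/2)^2<s$, so $k\le2\sqrt s$. This gives $2\log(4s/k)\ge2+\log s\ge|\cF_0|$. Otherwise Line~\ref{l:relabel} was executed in round $k/2$. Then $|H|\le4s/k$ by Lemma~\ref{lem:probe}(c), and $|\cF|=\lceil\log|H|\rceil\le1+\log(4s/k)$. This proves~\eqref{eq:length}.

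By Lemma~\ref{lem:probe}(d), the probe of round $k$ costs $O(k\log(4s/k))$ operations. If Line~\ref{l:relabel} is executed in this round, it labels at most $2s/k\le2k$ vertices, which costs $O(k)$. Up to a constant factor, the total is therefore at most
\[
\sum_{j\ge0}\frac{K}{2^j}\Big(\log\frac{4s}{K}+j\Big)=2K\log\frac{4s}{K}+2K\le4K\log\frac{4s}{K}\le8x\log\frac{4s}{x}.
\]
The last assertion follows from $D+1\le|Y|$ and the monotonicity of $f_s$.
\end{proof}

\begin{proposition}[Symbolic Operations]\label{prop:time}
If $P$ has the MECs $M_1,\dots,M_\mu$, then $\proc{MEC}(P)$ uses
\[
O\Big(n+\sum_{i=1}^{\mu}f_n\big(\diam(M_i)+1\big)\Big)
\]
operations, and this is $O(n\log(\mu+1))$.
\end{proposition}
\begin{proof}
Labeling $V$ costs $O(n)$. The loop has $\mu$ iterations, where $1\le\mu\le n$, and no vertex is deleted twice. So all calls of \proc{Trim} together cost $O(n)$. When \proc{BottomSCC} returns $M_i$, this set is a bottom SCC of the current $S$, so $D\le\diam(M_i)$. By Lemma~\ref{lem:bottomtime} the call costs $O(f_n(\diam(M_i)+1))$. This proves the first bound.

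The MECs are disjoint, so $\sum_i(\diam(M_i)+1)\le n$. Since $f_n$ is concave and increasing,
\[
\sum_{i=1}^{\mu}f_n\big(\diam(M_i)+1\big)\le\mu\, f_n(n/\mu)=n\log(4\mu).\qedhere
\]
\end{proof}

\subsection{Symbolic Space}

\begin{proposition}[Symbolic Space]\label{prop:space}
$\proc{MEC}(P)$ stores $2\lceil\log n\rceil+O(1)$ sets of vertices. In the edge-set model it can be implemented with $O(1)$ sets, at the price of a constant factor in the number of operations.
\end{proposition}
\begin{proof}
There is no recursion, and each procedure holds $O(1)$ sets besides the arrays $\cA$ and $\cB$. This gives the first bound.

In the edge-set model we store each array in one set. Let $\ell=\lceil\log n\rceil\le n$. With $O(\ell)$ operations, pick distinct vertices $a_0,\dots,a_{\ell-1}$ one after another and build $N=\{(a_j,a_{j+1}):0\le j<\ell-1\}$. Keep only $N$ and $\{a_0\}$. Represent an array $(B_0,\dots,B_{\ell-1})$ by $R=\bigcup_j\{a_j\}\times B_j$. Given $\{a_j\}$, a constant number of operations suffices to
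\begin{itemize}
\item read $B_j=\Post_R(\{a_j\})$,
\item overwrite $B_j$ by a set $Y$, through $R\gets(R\setminus(\{a_j\}\times V))\cup(\{a_j\}\times Y)$, or
\item advance to $\{a_{j+1}\}=\Post_N(\{a_j\})$.
\end{itemize}
The procedure \proc{Thin} and Line~\ref{l:clear} of \proc{Label} scan a prefix of an array in order, so each of their accesses costs $O(1)$. The only other access is in Line~\ref{l:toggle} of \proc{Label}. There we reach entry $\nu(i)$ from $\{a_0\}$ with $O(\nu(i)+1)$ operations. As $\sum_{1\le i<|H|}\nu(i)\le\sum_{j\ge1}|H|/2^j=|H|$, the cost of \proc{Label} remains $O(|H|)$.
\end{proof}

Propositions~\ref{prop:correct}, \ref{prop:time} and~\ref{prop:space} give our main result.

\begin{theorem}\label{thm:mec}
A deterministic algorithm computes the MEC decomposition of an MDP with $n$ vertices and $\mu$ MECs with $O(n\log(\mu+1))$ symbolic operations, and hence with $O(n\log n)$ symbolic operations. Its symbolic space is $O(\log n)$ in the vertex-set model and $O(1)$ in the edge-set model.
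\end{theorem}

\begin{remark}[Lower bounds]\normalfont
The number of operations is optimal up to the logarithmic factor in both models. On $n/2$ disjoint cycles of length two, the output consists of $n/2$ different sets, and each has to be created by an operation.

In the vertex-set model, $\Omega(n)$ operations are needed even if only one-step operations are counted. It is shown in~\cite{CDHL18} that every deterministic or bounded-error algorithm for the SCC decomposition needs $\Omega(n)$ one-step operations, however many sets it stores. Given a graph, add a vertex $z$ with a self-loop and with an edge from every vertex, and give all vertices to player~1. A one-step operation in this MDP is simulated by one in the graph. The MECs other than $\{z\}$ are the SCCs of the graph that contain an edge, and all other SCCs are singletons.
\end{remark}

\begin{remark}[State variables as labels]\normalfont
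If the vertices are valuations of $b$ Boolean variables, the $b$ sets ``variable $j$ is true'' separate $V$. One can use them as $\cF_0$ and omit \proc{Label} altogether, including Line~\ref{l:relabel} of \proc{BottomSCC}. Round $k$ then costs $O(kb)$. The resulting algorithm uses $O(n+b\sum_i(\diam(M_i)+1))$ operations and $O(1)$ vertex sets besides the variables.
\end{remark}

\section{Symbolic Qualitative Analysis of Parity and Streett Objectives}

We now turn to almost-sure winning sets, starting with the definitions.

\para{Plays and strategies.}
A \emph{play} is an infinite path in $G$. A \emph{strategy} maps each finite path that ends in a player-1 vertex to a successor of that vertex. A start vertex and a strategy determine, together with $\delta$, a probability measure on plays.

\para{Objectives.}
An \emph{objective} is a measurable set $\Phi$ of plays. Its \emph{almost-sure winning set} $\AS(\Phi)$ consists of the start vertices from which some strategy gives $\Phi$ probability one. We consider three kinds of objectives.
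\begin{itemize}
\item The \emph{reachability} objective $\Reach(T)$ contains the plays that visit $T\subseteq V$.
\item A \emph{Streett} objective is given by $t$ pairs $(L_i,U_i)$ of vertex sets. It contains the plays that, for every $i$, visit $L_i$ finitely often or visit $U_i$ infinitely often.
\item A \emph{parity} objective is given by priorities $p:V\to\{0,\dots,d-1\}$ with $d\ge2$. It contains the plays in which the least priority seen infinitely often is even. As in~\cite{CDHS21}, the input consists of the sets $V_{\ge i}=\{v:p(v)\ge i\}$. This is the Streett objective with the pairs $(p^{-1}(i),\,V\setminus V_{\ge i})$ for odd $i$.
\end{itemize}

\subsection{Almost-sure Reachability}

The reduction to MECs in~\cite{CDHS21} collapses vertices and so rewrites the edge relation. To stay in the vertex-set model, we instead express the winning set as a single MEC of a related MDP. Call a set $W$ with $T\subseteq W\subseteq V$ \emph{safe for $T$} if all successors of vertices in $(W\setminus T)\cap V_R$ lie in $W$, and every vertex of $W$ has a path to $T$ in $G[W]$. The following characterization is standard~\cite{CY95,dA97}.

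\begin{lemma}\label{lem:safe}
$\AS(\Reach(T))$ is safe for $T$ and contains every set that is safe for $T$.
\end{lemma}
\begin{proof}
Let $W$ be safe, and let player~1 follow shortest paths to $T$ in $G[W]$. A play from $W$ stays in $W$ until it visits $T$. From every vertex of $W$ it visits $T$ within $n$ steps with a probability that is bounded away from zero. So $W\subseteq\AS(\Reach(T))$.

Conversely, fix a strategy that wins almost surely from $v$. Consider a finite path from $v$ that has positive probability and has no vertex of $T$ before its last position. Its last vertex must lie in $\AS(\Reach(T))$. Applying this to the edges leaving a random vertex $v\notin T$, and to the prefixes of a positive-probability path from $v$ to its first vertex in $T$, gives the two conditions.
\end{proof}

\begin{theorem}\label{thm:reach}
The set $\AS(\Reach(T))$ can be computed deterministically with $O(n\log n)$ symbolic operations. The symbolic space is $O(\log n)$ in the vertex-set model and $O(1)$ in the edge-set model.
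\end{theorem}
\begin{proof}
Assume $T\ne\emptyset$, as otherwise the answer is empty. Let $P'$ be the MDP with edges $E\cup(T\times V)$ and random vertices $V_R\setminus T$. Its one-step operations can be simulated with $O(1)$ operations on $P$. The predecessors of a nonempty set $X$ are $\Pre(X)\cup T$. The successors of $X$ are $V$ if $X$ meets $T$, and $\Post(X)$ otherwise.

A set $W\supseteq T$ is an EC of $P'$ if and only if it is safe for $T$. Indeed, the conditions on random vertices coincide, and $W$ contains the self-loops at $T$. Further, $W$ is strongly connected in $P'$ if and only if each of its vertices can reach $T$ inside $W$. Up to its first vertex in $T$, such a path uses only edges of $E$.

By Lemma~\ref{lem:safe}, $\AS(\Reach(T))$ is therefore the MEC of $P'$ that contains $T$. We find it by Theorem~\ref{thm:mec}.
\end{proof}

\subsection{Parity and Streett Objectives}

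Fix a Streett objective $\Phi$. An EC $Y$ is \emph{good} if, for every $i$, it avoids $L_i$ or meets $U_i$. We use the following known reduction.

\begin{lemma}[{\cite{dA97,BK08}; see also~\cite[Section~2]{CHLOT18}}]\label{lem:good}
If $W$ is the union of all good ECs, then $\AS(\Phi)=\AS(\Reach(W))$.
\end{lemma}

It remains to compute $W$. For $S\subseteq V$ let
\[
\Bad(S)=S\cap\bigcup_{i:\,U_i\cap S=\emptyset}L_i .
\]
A good EC contained in $S$ avoids $\Bad(S)$, and an EC $S$ with $\Bad(S)=\emptyset$ is good. Let $\beta$ be the number of operations needed to compute $\Bad(S)$; none of them is a one-step operation, and $O(1)$ working sets suffice. In general $\beta=O(t+1)$. For a parity objective and $S\neq\emptyset$, let $i$ be the least priority in $S$. Then $\Bad(S)$ is $S\cap p^{-1}(i)$ if $i$ is odd, and is empty otherwise. Since $i$ is the largest index with $S\subseteq V_{\ge i}$, binary search gives $\beta=O(\log d)$.

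\subsubsection{Algorithm Description}
We follow the scheme of Henzinger and Telle~\cite{HT96}, as extended to MDPs in~\cite{CDHL16,CHLOT18}: delete bad vertices as long as there are any, and otherwise split off a top or a bottom SCC. We replace its search for such an SCC by our own.

Lemmas~\ref{lem:thin}--\ref{lem:bottomtime} hold for arbitrary directed graphs. So exchanging $\Pre$ and $\Post$ turns \proc{BottomSCC} into a search for a top SCC. The procedure $\proc{TopOrBottom}(S,\cF_0,s)$ runs both searches, alternating between them after every symbolic operation, and returns the first answer. Each of the two searches has its own scratch array.

\begin{lemma}\label{lem:topbottom}
With valid arguments, \proc{TopOrBottom} returns an SCC $X$ of $G[S]$ and uses $O(s)$ operations. If $X\ne S$, it uses $O(f_s(z))$ operations, where $z=\min(|X|,|S\setminus X|)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bottomcorrect}, $X$ is a top or a bottom SCC. By Lemma~\ref{lem:bottomtime}, the cost is $O(f_s(|Y|))$ for every $Y\subseteq S$ that contains a top or a bottom SCC of $S$. Taking $Y=S$ gives $O(f_s(s))=O(s)$. We may also take $Y=X$. If $X\ne S$, then $S\setminus X$ is nonempty. It is closed in $S$ if $X$ is a top SCC, and it is closed in $S$ in the reversed graph if $X$ is a bottom SCC. So we may take $Y=S\setminus X$ as well.
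\end{proof}

Figure~\ref{alg:good} shows the algorithm. The set $W$, initially empty, and the three arrays are global. The initial call is $\proc{GoodEC}(V)$. After a split, the smaller part is handled by a recursive call, which relabels it, and the larger part stays in the current call.

\begin{figure}[t]
\begin{algorithmic}[1]
\Procedure{GoodEC}{$S$}
  \State $s\gets|S|$; $\cF_0\gets\proc{Label}(S,\cB)$\label{l:glabel}
  \Loop
    \State $S\gets\proc{Trim}(S)$
    \If{$S=\emptyset$}
      \State \Return
    \EndIf
    \If{$\Bad(S)\ne\emptyset$}
      \State $S\gets S\setminus\Bad(S)$\label{l:bad}
    \Else
      \State $X\gets\proc{TopOrBottom}(S,\cF_0,s)$
      \If{$X=S$}
        \State $W\gets W\cup S$; \Return\label{l:accept}
      \EndIf
      \State $Z\gets$ a smaller one of $X$ and $S\setminus X$
      \State $S\gets S\setminus Z$; $\proc{GoodEC}(Z)$\label{l:split}
    \EndIf
  \EndLoop
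\EndProcedure
\end{algorithmic}
\caption{Computing the union $W$ of the good end-components.}\label{alg:good}
\end{figure}

\subsubsection{Correctness and Number of Symbolic Operations}
We prove correctness first and then bound the two resources.

\begin{proposition}[Correctness]\label{prop:goodcorrect}
When $\proc{GoodEC}(V)$ returns, $W$ is the union of all good ECs.
\end{proposition}
\begin{proof}
We show by induction on $|S_0|$ that a call with a nonempty input $S_0$ terminates, changes the sets of $\cB$ only inside $S_0$, adds only good ECs to $W$, and ensures $Y\subseteq W$ for every good EC $Y\subseteq S_0$.

The input $Z$ of a recursive call is a nonempty proper subset of $S_0$, and it is disjoint from the set $S$ that the caller keeps. By induction the recursive call does not change the labels of the vertices of $S$. Together with Lemma~\ref{lem:label}, this shows that \proc{TopOrBottom} always receives valid arguments and that $\cB$ changes only inside $S_0$. Each iteration returns or shrinks $S$, so the call terminates.

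A set added in Line~\ref{l:accept} is nonempty, stable and strongly connected, and has no bad vertex. So it is a good EC.

Finally, let $Y$ be a good EC contained in the current set $S$. Neither \proc{Trim} nor Line~\ref{l:bad} deletes a vertex of $Y$. At a split, $Y$ lies in $X$ or in $S\setminus X$, because $Y$ is strongly connected and $X$ is an SCC of $G[S]$. If $Y\subseteq Z$, then $Y\subseteq W$ after the recursive call, by induction. Otherwise $Y$ remains in $S$. If $Y$ remains in $S$ until the call returns, then $S\neq\emptyset$, so the call returns in Line~\ref{l:accept}, and again $Y\subseteq W$.
\end{proof}

\begin{proposition}[Symbolic Operations and Space]\label{prop:goodtime}
$\proc{GoodEC}(V)$ evaluates $\Bad$ $O(n)$ times and uses $O(n\log n)$ other operations. It stores $O(\log n)$ sets of vertices.
\end{proposition}
\begin{proof}
We first count iterations. A call with $s$ vertices has at most $s-1$ descendant calls. This follows by induction, since the inputs of its children are disjoint and miss at least one of its vertices. So there are at most $n$ calls. Every iteration ends a call, starts a call, or deletes a vertex for good in Line~\ref{l:bad}. Hence there are at most $3n$ iterations. This bounds the number of evaluations of $\Bad$. By Lemma~\ref{lem:trim}, all calls of \proc{Trim} together cost $O(n)$.

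Fix a vertex $v$. The calls whose input contains $v$ form a path in the recursion tree, starting at the root. Let their input sizes be $n=s_0,s_1,\dots,s_q$. We have $s_i\le s_{i-1}/2$, so $q\le\log n$. In particular, the input sizes of all calls add up to at most $n(1+\log n)$. A call with $s$ vertices spends $O(s)$ operations on Line~\ref{l:glabel}, and $O(s)$ operations on the at most one search that returns $X=S$. These costs add up to $O(n\log n)$.

Every other search is followed by a recursive call on a set $Z$. By Lemma~\ref{lem:topbottom} it costs $O(|Z|\log(4s/|Z|))$, where $s$ is the input size of the caller. We charge $\log(4s/|Z|)$ to each vertex of $Z$. The total charge to $v$ telescopes:
\[
\sum_{i=1}^{q}\log\frac{4s_{i-1}}{s_i}=2q+\log\frac{n}{s_q}\le3\log n.
\]
So these searches also cost $O(n\log n)$ in total. The remaining steps take $O(1)$ operations per iteration.

At most $1+\log n$ calls are active at a time, and each holds $O(1)$ sets. No search is in progress when a recursive call starts, so all calls can share the two scratch arrays. They also share $\cB$.
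\end{proof}

We compute $W$ by $\proc{GoodEC}(V)$ and then apply Theorem~\ref{thm:reach} with target $W$. Lemma~\ref{lem:good}, Propositions~\ref{prop:goodcorrect} and~\ref{prop:goodtime}, and the bounds on $\beta$ give the following result.

\begin{theorem}\label{thm:streett}
In the vertex-set model, the almost-sure winning set of an MDP for a parity or a Streett objective can be computed deterministically with $O(n\log n)$ one-step operations and $O(\log n)$ symbolic space. The total number of symbolic operations is $O(n\log n+n\log d)$ for a parity objective with $d$ priorities, and $O(n\log n+nt)$ for a Streett objective with $t$ pairs.
\end{theorem}

\section{Conclusion}

The MEC decomposition can be computed with $O(n\log n)$ symbolic operations in logarithmic symbolic space, and the same number of one-step operations suffices for almost-sure reachability, parity and Streett objectives. A logarithmic gap to the $\Omega(n)$ lower bound remains when the MDP has many MECs, and we do not know whether $O(n)$ operations suffice. Like all bounds in this model, ours count sets and not BDD nodes. This applies in particular to the constant space bound, which packs many sets into one relation. How the thinning step behaves on the BDDs of real models is a question for experiments.

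\begin{thebibliography}{99}

\bibitem{AGLP89}
B.~Awerbuch, A.~V. Goldberg, M.~Luby, and S.~A. Plotkin.
Network decomposition and locality in distributed computation.
In \emph{FOCS}, 1989.

\bibitem{BK08}
C.~Baier and J.-P. Katoen.
\emph{Principles of Model Checking}. MIT Press, 2008.

\bibitem{BS25}
S.~Bansal and R.~Singh.
INTERLEAVE: A faster symbolic algorithm for maximal end component decomposition.
In \emph{CAV}, 2025. arXiv:2505.20748.

\bibitem{Bry86}
R.~E. Bryant.
Graph-based algorithms for Boolean function manipulation.
\emph{IEEE Trans. Computers}, 35(8):677--691, 1986.

\bibitem{CDHL16}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer.
Model and objective separation with conditional lower bounds: Disjunction is harder than conjunction.
In \emph{LICS}, 2016.

\bibitem{CDHL18}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and V.~Loitzenbauer.
Lower bounds for symbolic computation on graphs: Strongly connected components, liveness, safety, and diameter.
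In \emph{SODA}, 2018. arXiv:1711.09148.

\bibitem{CDHS19}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Near-linear time algorithms for Streett objectives in graphs and MDPs.
In \emph{CONCUR}, 2019.

\bibitem{CDHS21}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Symbolic time and space tradeoffs for probabilistic verification.
In \emph{LICS}, 2021. arXiv:2104.07466.

\bibitem{CH11}
K.~Chatterjee and M.~Henzinger.
Faster and dynamic algorithms for maximal end-component decomposition and related graph problems in probabilistic verification.
In \emph{SODA}, 2011.

\bibitem{CH14}
K.~Chatterjee and M.~Henzinger.
Efficient and dynamic algorithms for alternating B\"uchi games and maximal end-component decomposition.
\emph{J. ACM}, 61(3), 2014.

\bibitem{CHJS13}
K.~Chatterjee, M.~Henzinger, M.~Joglekar, and N.~Shah.
Symbolic algorithms for qualitative analysis of Markov decision processes with B\"uchi objectives.
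\emph{Formal Methods in System Design}, 42(3):301--327, 2013.

\bibitem{CHLOT18}
K.~Chatterjee, M.~Henzinger, V.~Loitzenbauer, S.~Oraee, and V.~Toman.
Symbolic algorithms for graphs and Markov decision processes with fairness objectives.
In \emph{CAV}, 2018. arXiv:1804.00206.

\bibitem{CHILP16}
S.~Chechik, T.~D. Hansen, G.~F. Italiano, J.~{\L}\c{a}cki, and N.~Parotsidis.
Decremental single-source reachability and strongly connected components in $\tO(m\sqrt n)$ total update time.
In \emph{FOCS}, 2016.

\bibitem{CY95}
C.~Courcoubetis and M.~Yannakakis.
The complexity of probabilistic verification.
\emph{J. ACM}, 42(4):857--907, 1995.

\bibitem{dA97}
L.~de~Alfaro.
\emph{Formal Verification of Probabilistic Systems}.
PhD thesis, Stanford University, 1997.

\bibitem{FSW14}
K.-T. F\"orster, J.~Seidel, and R.~Wattenhofer.
Deterministic leader election in multi-hop beeping networks.
In \emph{DISC}, 2014.

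\bibitem{GPP03}
R.~Gentilini, C.~Piazza, and A.~Policriti.
Computing strongly connected components in a linear number of symbolic steps.
In \emph{SODA}, 2003.

\bibitem{HT96}
M.~Henzinger and J.~A. Telle.
Faster algorithms for the nonemptiness of Streett automata and for communication protocol pruning.
In \emph{SWAT}, 1996.

\bibitem{JJPP24}
A.~B. Jakobsen, R.~S.~M. J{\o}rgensen, J.~van~de Pol, and A.~Pavlogiannis.
Fast symbolic computation of bottom SCCs.
In \emph{TACAS}, 2024.

\bibitem{LSS23}
C.~A. Larsen, S.~M. Schmidt, J.~Steensgaard, A.~B. Jakobsen, J.~van~de Pol, and A.~Pavlogiannis.
A truly symbolic linear-time algorithm for SCC decomposition.
In \emph{TACAS}, 2023.

\end{thebibliography}

\end{document}
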